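# Heisenberg-scaling entanglement and readout of bound electrons with free electrons modulated by an empty cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free electrons can probe the coherence of a two-level atom and can entangle two distant atoms. For a weak electron–atom coupling $g$, existing proposals spend of order $1/g^2$ electrons on either task. We prove that no shaping of independently prepared electrons avoids this cost. We then show that the cost falls to order $1/g$ when the modulating laser is replaced by an initially empty cavity. The electrons become bunched with respect to one another, while the total energy of beam and cavity stays sharp. Measuring this energy reveals the atomic coherence, or heralds an exact Bell state with fewer than $17/g$ electrons on average. No electron beam can improve on the $1/g$ scaling.

*Introduction.—* Optical near fields can shape the wave function of a free electron [1], and shaped electrons can drive a bound electron resonantly [2,3]. Zhao, Sun and Fan gave a quantum theory of this interaction [4]. They found that a modulated electron senses atomic coherence to first order in the coupling $g$, and that the energy loss of one electron can herald entanglement between two atoms. Coherence probes were developed further in Refs. [5–7], and heralding was extended to emitters sharing a resonator [8]. However, a typical coupling is $g\sim10^{-3}$, and both effects of Ref. [4] require about $g^{-2}\sim10^6$ electrons.

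One remedy is to raise $g$ by placing the atom in a cavity or by recirculating the electron [9]. Another is to use entangled probes [10]. These have been proposed for elastic phase imaging, with the entanglement supplied by auxiliary qubits or by squeezing [11–13]. Heisenberg scaling has also been predicted for estimating the coupling of electron combs to an optical mode, by measuring that mode [14]. Moreover, a cavity is known to entangle the electrons that cross it [15,16], and entangled electron pairs can radiate cooperatively [17]. To our knowledge, the minimum electron cost of the two tasks of Ref. [4] has not been determined, and no single-pass scheme has improved on $1/g^2$.

In this letter, we obtain sharp lower bounds on that cost, both for independent electrons and for arbitrary beams. We then reach the optimal scaling with unshaped electrons, an empty linear cavity and a drift. The atoms do not couple to the cavity, so $g$ and the spatial selectivity of the beam are unchanged. Derivations are given in the Supplemental Material (SM).

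*Model setup.—* An atom has levels $|1\rangle,|2\rangle$ separated by $\hbar\omega$. An electron has sidebands $|n\rangle$ of energy $E_0+n\hbar\omega$, with $b|n\rangle=|n-1\rangle$. One passage applies

$$S=e^{-ig(b\sigma^++b^\dagger\sigma^-)}=\cos g-i\sin g\,(b\sigma^++b^\dagger\sigma^-),\tag{1}$$

whose second-order expansion is the scattering matrix of Ref. [4]. We absorb the phase of $g$ into $|2\rangle$. In the representation $\psi(\varphi)=\sum_n\psi_ne^{in\varphi}$, the angle $\varphi$ is the arrival phase within an optical cycle. Then $b=e^{-i\varphi}$, and $S$ is a rotation $U(\varphi)$ of the atom.

The beam is dilute. When there are two atoms, A and B, we take equal couplings and neglect dispersion between them, as in Ref. [4]. Losses are treated in SM Sec. V.

We use two measures of cost:

- $N_B$ is the mean number of electrons needed to deliver one Bell pair from uncorrelated atoms, including failed attempts.
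- $N_c=N/F$ is the cost of probing coherence. The atom has equal populations and $\rho_{12}=\xi e^{i\chi}/2$, and is not measured directly. $F$ is the Fisher information on $\xi$, at $\xi=0$, from a run of $N$ electrons. Resolving a small $\xi$ takes $N_c/\xi^2$ electrons.

*Limits on the number of electrons.—* We call a beam independent if each electron, given the classical record of the experiment, arrives uncorrelated with all other systems. Electrons shaped by classical light are independent, however elaborate the shaping. For such beams (SM Sec. I),

$$N_B\ge\frac1{2\sin^2g},\qquad N_c\ge\frac1{4\sin^2g}.\tag{2}$$

Both bounds allow joint measurements on the outgoing electrons. The first also allows feedback and arbitrary control of each atom. The single-electron scheme of Ref. [4] succeeds with probability $2\sin^2g\cos^2g$, so wave function engineering cannot improve it at leading order.

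For arbitrary beams, we find instead

$$N_B\ge\frac{\pi}{4g},\qquad N_c\ge\frac{0.69}{g}.\tag{3}$$

All four bounds are attained to leading order in $g$. The states that attain Eq. (3) are idealized many-electron cat states.

The gap between Eqs. (2) and (3) has a simple interpretation. A bunched train excites an atom with probability of order $(Ng)^2$. However, the energy of a laser-modulated train fluctuates by about $\sqrt N$ quanta, which hides the one quantum given to the atom. We therefore need bunching without this fluctuation.

*Modulation by an empty cavity.—* Let $N$ electrons, each in $|n=0\rangle$, cross a lossless mode $a$ of frequency $\omega$ one after another. The mode starts in its vacuum. Each crossing applies $\exp[\kappa(ba^\dagger-b^\dagger a)]$, where $\kappa$ is the single-photon coupling [15,18].

The electrons then drift to the atoms over a length $L=\pi\gamma^3m_ev_0^3/\hbar\omega^2$, where $v_0$ is their velocity and $\gamma$ their Lorentz factor. This is the 10 mm drift used in Ref. [4] for 60 keV and 620 nm. It multiplies $|n\rangle$ by $e^{-i\pi n^2/2}$.

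Both steps conserve the energy balance

$$W=\sum_{j=1}^Nn_j+a^\dagger a,\tag{4}$$

so $W=0$ exactly in the absence of atoms. To measure $W$, one adds the energy changes recorded by an electron spectrometer to the number of photons left in the cavity.

Each arrival phase is uniformly distributed, but the phases are correlated. Writing $\mathbb E$ for the average over their joint distribution, we obtain for $j<k$ (SM Sec. II)

$$C_{jk}\equiv\mathbb E\,e^{i(\varphi_k-\varphi_j)}=J_0(4\kappa^2)^{k-j-1}\int_0^{2\pi}\!\frac{d\delta}{2\pi}\cos\delta\;e^{-2\kappa^2q}J_0(4\kappa^2\sqrt q)^{j-1},\tag{5}$$

where $q=2-2\cos\delta$. This result is exact in $\kappa$. The field emitted by earlier electrons bunches the later ones, and the correlation extends over about $1/4\kappa^4$ electrons. Relative phases are thus defined although no absolute phase exists, as in number-conserving descriptions of optical coherence [19].

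The atoms respond mainly to $Z=\sum_je^{-i\varphi_j}$. We define the collective bunching $s$ by $\mathbb E|Z|^2=s^2N^2$. Matching the correlation length to the train gives

$$s\ge0.32\qquad\text{for }\kappa=(4N)^{-1/4},\quad N\ge100.\tag{6}$$

The required coupling decreases with $N$, and the cavity ends with only $N\kappa^2=\sqrt N/2$ photons on average.

*Action on the two-level system.—* For given arrival phases, the train maps $|1\rangle$ to $u|1\rangle+v|2\rangle$. With $x=Ng\le\pi/2$, every sequence of phases obeys (SM Sec. III)

$$|u|\ge\cos x,\qquad|iv-gZ|\le\frac{x^3}6,\qquad|iuv-gZ|\le\frac{2x^3}3.\tag{7}$$

Together with Eq. (6), this shows that of order $1/g$ electrons give a transition probability that stays finite as $g\to0$.

*Probing the atomic coherence.—* Detecting $\rho_{12}$ requires a phase reference. Following the idea of free-electron Ramsey interferometry [20], we place a weak laser modulator $\exp[-ig_m(e^{i\chi}b+e^{-i\chi}b^\dagger)]$ directly behind the atom. We record whether $W$ is even or odd. For any atomic state, and to all orders in $g$,

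$$\langle(-1)^W\rangle=\Pi_0-4\,\mathrm{Re}\big(\Lambda\rho_{12}e^{-i\chi}\big),\qquad\Lambda=\mathbb E\Big[J_1(4g_m|Z|)\,\frac{iuvZ^*}{|Z|}\Big].\tag{8}$$

The background $\Pi_0$ depends on neither the atomic state nor $\chi$. As in Ref. [4], the signal is linear in the coherence. Here, however, a single outcome $\pm1$ carries a signal of order $Ng$.

For $g\le1/400$, choose $N=\lfloor1/4g\rfloor$, $g_m=g$, and $\kappa$ as in Eq. (6). Then (SM Sec. III)

$$N_c<55/g.\tag{9}$$

*Entanglement.—* Now remove the laser and let the train pass two atoms in $|11\rangle$. Let $\Psi$ be the state of beam and cavity without the atoms. The final state is

$$\Psi(\varphi_1,\dots,\varphi_N)\otimes\big[u^2|11\rangle+uv\,(|12\rangle+|21\rangle)+v^2|22\rangle\big].\tag{10}$$

Equation (1) conserves $W$ plus the number of excited atoms. The three terms therefore have $W=0,-1,-2$. The outcome $W=-1$ heralds exactly $(|12\rangle+|21\rangle)/\sqrt2$, however the energy is shared among electrons and photons. No correction of the atoms is needed.

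By Eq. (7) and the triangle inequality for the root mean square, the heralding probability is

$$P=2\,\mathbb E|uv|^2\ge2x^2\cos^2x\,\Big(s-\frac{x^2}6\Big)^2\tag{11}$$

whenever $s\ge x^2/6$. For $g\le1/400$, choose $N=\lfloor1/2g\rfloor$ and $\kappa$ as in Eq. (6). Then $0.4975<x\le0.5$, and repeating the run until it succeeds gives

$$P>0.0295,\qquad N_B=N/P<17/g.\tag{12}$$

At $g=10^{-3}$, a run uses 500 electrons with $\kappa=0.15$ and leaves about 11 photons. The yield of Bell pairs per electron is at least 29 times that of any independent beam. With more atoms, the same symmetry shows that $W=-m$ heralds the Dicke state with $m$ excitations.

*Cavity in a Fock state.—* A cavity that starts with a known photon number also keeps the energy sharp, and it bunches the beam more strongly. In the limit of many photons and weak coupling, the costs come within factors of about three and five of Eq. (3) (SM Sec. IV). The table collects the results, with values for $g=10^{-3}$ in parentheses.

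| Beam | $N_B$ | $N_c$ |
|---|---|---|
| Any independent beam, including Ref. [4] | $\ge1/2g^2$ ($5\times10^5$) | $\ge1/4g^2$ ($2.5\times10^5$) |
| Empty cavity | $<17/g$ ($1.7\times10^4$) | $<55/g$ ($5.5\times10^4$) |
| Fock-state cavity, asymptotically | $2.4/g$ ($2.4\times10^3$) | $\le3.6/g$ ($3.6\times10^3$) |
| Any beam | $\ge\pi/4g$ (785) | $\ge0.69/g$ (690) |

*Conclusion.—* The $1/g^2$ cost of probing and entangling bound electrons is unavoidable for independent free electrons. An empty cavity upstream of the atoms lowers it to the optimal order $1/g$. The price is that the energy of a whole run must be accounted for to one quantum. This calls for a low-loss single mode, photon counting and detection of every electron, a demanding combination (SM Sec. V). The constants 17 and 55 are upper bounds that we have not optimized.

---

# Supplemental material

## I. Lower bounds

In this section, we prove Eqs. (2) and (3) and show that they are sharp.

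**Bell pairs.** Between electron passages, a protocol may perform any operation or measurement on atom A alone, and any on all other systems jointly. Each choice may depend on earlier outcomes. We refine the classical record so that every outcome has a single Kraus operator; the protocol is free to ignore the extra information.

Let $\rho$ be the state of A given the record, and $\lambda$ its smaller eigenvalue. Initially $\lambda=0$, and a Bell pair has $\lambda=1/2$.

Let $f$ be increasing and concave on $[0,1/2]$, with $f(0)=0$. Since $\lambda$ is concave in $\rho$, so is $f(\lambda)$. The mean of $f$ cannot grow between passages, by the usual argument for entanglement monotones [21]:

- An operation on the other systems splits $\rho$ into conditional states that average to $\rho$.
- An operation on A, with Kraus operators $L_i$ and probabilities $p_i$, yields states with the spectra of $\sqrt\rho L_i^\dagger L_i\sqrt\rho/p_i$. These matrices also average to $\rho$.

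If one passage raises $f$ by at most $\Delta$, summing the expected increments gives

$$N_B\ge f(1/2)/\Delta.\tag{S1}$$

For independent electrons, take $f=\lambda$. A passage replaces $\rho$ by an average of $U(\varphi)\rho U^\dagger(\varphi)$. If $|d\rangle$ is the dominant eigenvector of $\rho$, Eq. (1) gives $\mathrm{Re}\langle d|U(\varphi)|d\rangle=\cos g$. The new largest eigenvalue is therefore at least $(1-\lambda)\cos^2g$. Hence $\Delta=\sin^2g$, which proves the first bound of Eq. (2).

This bound degrades continuously for imperfect pairs. Fidelity cannot decrease under a partial trace, so the Bell fidelity is at most $\frac12+\sqrt{\lambda(1-\lambda)}$. By concavity, a mean fidelity $\mathcal F\ge1/2$ requires at least $[\frac12-\sqrt{\mathcal F(1-\mathcal F)}]/\sin^2g$ electrons on average.

For arbitrary beams, take $f=\arcsin\sqrt\lambda$, which is concave on $[0,1/2]$. After purifying the global state, $f$ is its Fubini–Study angle to the nearest state in which A factorizes. Since $\mathrm{Re}\langle S\rangle=\cos g$ in every state, a passage moves the global state by an angle of at most $g$. Hence $\Delta=g$ and $N_B\ge\pi/4g$.

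**Coherence.** The beam is prepared before the run and measured, with any auxiliary systems, after it. The atomic state is a mixture of the pure states $\xi=\pm1$, with weights $(1\pm\xi)/2$. Let $p_\pm$ be the corresponding outcome distributions. The Cauchy–Schwarz inequality gives

$$F=1-\sum\frac{2p_+p_-}{p_++p_-}\le1-\Big(\sum\sqrt{p_+p_-}\Big)^2\le\sin^2\vartheta,\tag{S2}$$

where $\vartheta$ is the Bures angle between the two outgoing probe states.

For a product input $|e\rangle=|e_1\cdots e_N\rangle$, the atomic operator $\langle e_j|S|e_j\rangle$ is a unitary times $(\cos^2g+|\langle b_j\rangle|^2\sin^2g)^{1/2}$. Each outgoing probe state thus lies within an angle $\arccos(\cos^Ng)$ of $|e\rangle$. It follows that

$$F\le4(1-\cos^{2N}g)\le4N\sin^2g.$$

Convexity of $F$ extends this to mixtures of product inputs.

For an arbitrary purified input, each outgoing state lies within an angle $Ng$ of the input. Thus $F\le\sin^2y$ when $y=2Ng\le\pi/2$, and $F\le1$ otherwise. The minimum of $y/\sin^2y$ is $1.380$, at $y=1.166$. Hence $N_c\ge0.69/g$.

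**Sharpness.** We use the standard cat-state construction [10]. Let $|\mathbf0\rangle$ and $|\boldsymbol\pi\rangle$ have all arrival phases concentrated at $0$ and at $\pi$, as limits of normalizable combs. The total sideband parity exchanges these two states.

With the input $|\mathbf0\rangle+|\boldsymbol\pi\rangle$ and $Ng=\pi/4$, the two branches rotate each atom into orthogonal states. Either parity outcome then leaves a maximally entangled pair.

With the input $|\mathbf0\rangle+i|\boldsymbol\pi\rangle$ and $\chi=0$, the mean parity is $-\xi\sin2Ng$, so $F=\sin^22Ng$. This attains the coherence bound of Eq. (3) at $2Ng=1.166$, and that of Eq. (2) to leading order at $N=1$.

## II. Correlations of the cavity-modulated beam

In this section, we derive Eqs. (5) and (6). All angular integrals use the measure $d\varphi/2\pi$.

**Exact correlation.** A crossing displaces the cavity by $D(\alpha)=e^{\alpha a^\dagger-\alpha^*a}$, with $\alpha=\kappa e^{-i\varphi}$. The drift distinguishes only even from odd sidebands, a property also used for free-electron qubits [22]:

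$$e^{-i\pi n^2/2}=\frac{e^{-i\pi/4}+e^{i\pi/4}(-1)^n}{\sqrt2}.$$

Since $(-1)^n$ shifts $\varphi$ by $\pi$, the state of beam and cavity after the drift is

$$\Psi=K(\varphi_N)\cdots K(\varphi_1)|0\rangle,\qquad K(\varphi)=\frac{e^{-i\pi/4}D(\alpha)+e^{i\pi/4}D(-\alpha)}{\sqrt2}.\tag{S3}$$

The arrival phases have density $\|\Psi\|^2$. Because $W\Psi=0$, a common shift of all phases acts as a unitary on the cavity alone, and leaves this density unchanged.

The operator $K$ is Hermitian, and the composition law of displacements gives

$$KD(\beta)K=\cos[2\,\mathrm{Im}(\alpha\beta^*)]\,D(\beta)-\tfrac i2\big[D(\beta+2\alpha)-D(\beta-2\alpha)\big].$$

The first term is even under $\varphi\to\varphi+\pi$, and the second is odd. Therefore

$$\int KD(\beta)K=J_0(2\kappa|\beta|)D(\beta),\qquad\int e^{\pm i\varphi}KD(\beta)K=-i\int e^{\pm i\varphi}D(\beta+2\kappa e^{-i\varphi}).\tag{S4}$$

We evaluate $C_{jk}$ by applying Eq. (S4) from the last electron to the first:

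1. Electrons after $k$ leave the identity unchanged.
2. Electron $k$ produces $-i\int e^{i\varphi_k}D(2\kappa e^{-i\varphi_k})$.
3. Each electron between $j$ and $k$ contributes $J_0(4\kappa^2)$.
4. Electron $j$ contributes $-i\int e^{-i\varphi_j}$ and changes the displacement to $\beta=2\kappa(e^{-i\varphi_j}+e^{-i\varphi_k})$.
5. Each earlier electron contributes $J_0(2\kappa|\beta|)$, and the vacuum contributes $e^{-|\beta|^2/2}$.

Setting $\delta=\varphi_k-\varphi_j-\pi$ gives $|\beta|^2=4\kappa^2q$ and yields Eq. (5).

**Lower bound on the bunching.** Put $h=2\kappa^2=N^{-1/2}\le0.1$, and define

$$R(z)=J_0(2\sqrt z)=\sum_p\frac{(-z)^p}{p!^2},\qquad H(q)=e^{-hq}R(h^2q)^{j-1}.$$

On $0\le z\le1$, the alternating series shows that $R\ge1-z$ and that successive derivatives of $R$ alternate in sign. Bessel's equation then gives $-R'=R+zR''\ge R$.

By the product rule, the derivatives of $H$ also alternate in sign on $0\le q\le4$. In particular, $-H'$ is convex. Integration by parts turns the integral in Eq. (5) into $\int2\sin^2\!\delta\,[-H'(q)]$. The weight $2\sin^2\delta$ is normalized and gives $q$ the mean value 2. By Jensen's inequality, the integral is at least $-H'(2)$. With $m=j-1$ and $l=k-j-1$,

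$$C_{jk}\ge e^{-2h}\Big(h+\frac mN\Big)\Big(1-\frac2N\Big)^m\Big(1-\frac1N\Big)^l\ge e^{-2h}\Big(h+\frac mN\Big)e^{-(2m+l)/(N-2)}.\tag{S5}$$

The sum over $j<k$ runs over $m,l\ge0$ with $m+l\le N-2$. For $y,y'\ge0$ with $y+y'\le1$, take $m=\lfloor(N-2)y\rfloor$ and $l=\lfloor(N-2)y'\rfloor$. The right side of Eq. (S5) is then at least

$$e^{-2h}\,[h-h^2+(1-2h^2)y]\,e^{-2y-y'}.$$

Each pair $(m,l)$ occupies an area of at most $(N-2)^{-2}$. The required integrals over the triangle are

$$\iint e^{-2y-y'}=\tfrac12(1-e^{-1})^2>0.19975,\qquad\iint y\,e^{-2y-y'}=\tfrac14-e^{-1}+\tfrac54e^{-2}>0.05125.$$

Since $s^2\ge2N^{-2}\sum_{j<k}C_{jk}$, we obtain for $h\le0.1$

$$\begin{aligned}s^2&\ge e^{-2h}(1-2h^2)^2\big[0.3995(h-h^2)+0.1025(1-2h^2)\big]\\&\ge(1-2.4h)(0.1025+0.339h)\ge0.1025.\end{aligned}$$

This proves Eq. (6).

## III. Atomic amplitudes and the coherence signal

In this section, we derive Eqs. (7)–(9).

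**Amplitudes.** Define $z(t)=e^{-i\varphi_j}$ for $(j-1)g<t\le jg$. The sequence of rotations is the solution at $t=x$ of

$$\dot u=-iz^*v,\qquad\dot v=-izu,\qquad u(0)=1,\quad v(0)=0.$$

The generator has unit norm, so $|u|\ge\cos t$ and $|v|\le\sin t\le t$. The first equation then gives $|u-1|\le t^2/2$. Consequently,

$$|i\dot v-z|\le\frac{t^2}2,\qquad\Big|\frac{d}{dt}(iuv)-z\Big|=|z(u^2-1)+z^*v^2|\le2t^2.$$

Integrating, with $\int_0^xz\,dt=gZ$, gives Eq. (7).

**Parity.** The modulator multiplies the wave function by $e^{-i\Theta}$, where $\Theta=2g_m\mathrm{Re}(e^{i\chi}Z)$. Atom and modulator together apply

$$G=e^{-i\Theta}\begin{pmatrix}u&-v^*\\v&u^*\end{pmatrix}.$$

The operator $(-1)^W$ leaves $\Psi$ invariant and shifts all phases in $G$ by $\pi$. This shift reverses the signs of $v$ and $\Theta$. Calling the shifted matrix $G'$, we have

$$\langle(-1)^W\rangle=\mathbb E\,\mathrm{Tr}(\rho\,G^\dagger G')=\mathbb E\big[(1-2|v|^2)\cos2\Theta-4\sin2\Theta\;\mathrm{Re}(iuv\rho_{12})\big].\tag{S6}$$

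The first term is $\Pi_0$. Under a common shift of the phases, $u$ is fixed, while $v$ and $Z$ acquire the same phase factor. We average over this shift using

$$\int e^{i\theta}\sin[\mu\cos(\theta+\chi)]=e^{-i\chi}J_1(\mu).$$

This gives Eq. (8) and removes $\chi$ from $\Pi_0$.

**Fisher information.** Let $P_o=(1-\Pi_0)/2$ be the probability of odd $W$ at $\xi=0$. By Eq. (8), this probability changes with $\xi$ at the rate $\mathrm{Re}\,\Lambda$. Hence $F\ge(\mathrm{Re}\,\Lambda)^2/P_o$.

Take $g_m=g$, $x\le1/4$ and $s\ge0.32$. The argument $y=4g|Z|$ lies in $[0,1]$, where $0.44y\le J_1(y)\le y/2$. Equation (7) and $\mathbb E|Z|\le sN$ give

$$\mathrm{Re}\,\Lambda\ge1.76\,x^2s^2-\tfrac43x^4s\ge1.49\,x^2s^2.$$

Shift invariance gives $\mathbb E\,\Theta^2=2x^2s^2$, so

$$P_o=\mathbb E\big[\sin^2\Theta+|v|^2\cos2\Theta\big]\le2x^2s^2+\Big(xs+\frac{x^3}6\Big)^2\le3.07\,x^2s^2.$$

Thus $F\ge0.72\,x^2s^2$. For $g\le1/400$ and $N=\lfloor1/4g\rfloor$, we have $N\ge100$ and $x>0.2475$. Then $N_c\le1/(0.72\,xs^2g)<55/g$.

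## IV. Cavity in a Fock state

In this section, the cavity starts in $|n_0\rangle$, and we subtract $n_0$ from $W$. Equations (7), (8) and (10) still hold.

First let $\kappa\to0$ at fixed $N$ and fixed $r=4\kappa\sqrt{n_0}$. The density $\|\Psi\|^2$ is a finite sum of expectation values of products of displacements, each of size $O(\kappa)$. Their commutation phases vanish in the limit. Moreover,

$$\langle n_0|D(\beta)|n_0\rangle=e^{-|\beta|^2/2}L_{n_0}(|\beta|^2)\to J_0(2\sqrt{n_0}|\beta|).$$

We may therefore replace $a$ by $\sqrt{n_0}e^{i\theta}$ and average uniformly over $\theta$. Given $\theta$, the arrival phases are independent, with density

$$K^2\to1-\sin[r\sin(\varphi+\theta)].$$

Its first Fourier coefficient has modulus $J_1(r)$, with maximum $0.582$ at $r=1.84$.

Next let $g\to0$ at fixed $x$. By the law of large numbers, $s\to J_1(r)$, and the train acts as a rotation about a fixed axis with $|v|=\sin xs$. Equations (10) and (8) give

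$$P\to\tfrac12\sin^2(2xs),\qquad F\ge4(\mathrm{Re}\,\Lambda)^2\to J_1^2(4g_mNs)\sin^2(2xs).$$

We choose $2xs=1.166$ and $r=4g_mNs=1.84$. In this limit, $gN_B=1.380/s<2.4$ and $gN_c\le1.380/2s^3<3.6$.

## V. Imperfections

In this section, we bound the effect of errors on the heralded state and estimate the experimental requirements.

**General faults.** Let $\epsilon$ be the probability that a run contains at least one fault. Faults include a lost or miscounted photon, a misassigned sideband, emission into another mode, and an atomic decay or dephasing event. For identical atoms, the fault-free evolution preserves the conservation law and the exchange symmetry. A fault-free herald therefore gives the exact Bell state, and

$$1-\mathcal F\le\epsilon/P_h,$$

where $P_h$ is the observed heralding probability.

With $P_h\approx0.03$ and $N=500$, this bound is small when errors are well below $6\times10^{-5}$ per electron and $3\times10^{-3}$ per photon. The single-electron scheme needs false counts well below $2g^2=2\times10^{-6}$ per electron. On the other hand, an undetected electron costs that scheme one attempt, while here it costs an entire run.

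**Heralding on energy gain.** Lost quanta are less harmful if both atoms start in $|2\rangle$ and the herald is $W=+1$. The ideal probability and state are unchanged. Cavity loss, undercounting of photons and emission into unobserved modes can only lower $W$. They produce a false herald only if both atoms emit.

By Eq. (7), the probability of double emission is $\mathbb E|v|^4\le\frac12P\tan^2x$ for any distribution of phases. Let $\eta$ be the fraction of single-emission runs in which no quantum is lost. For these loss processes,

$$1-\mathcal F\le\frac{\tan^2x}{2\eta}.$$

At $x=1/4$ the bound is $0.033/\eta$, while Eq. (11) still gives an ideal cost below $23/g$. Loss-free runs then need only be a sizeable fraction of the total.

**Energy spread.** An incident energy offset $\nu\hbar\omega$ shifts the arrival phase by $\pi\nu$. Independent Gaussian offsets of variance $\sigma_\nu^2$ multiply each $C_{jk}$ by $e^{-\pi^2\sigma_\nu^2}$. This factor is 0.89 for a full width at half maximum of 0.5 eV at $\hbar\omega=2$ eV. The heralded state is unaffected as long as the sidebands are resolved.

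**Time scales.** The following figures are estimates. The tin-vacancy center considered in Ref. [4] has a lifetime of 4.5 ns. Sending 500 electrons in one tenth of that time requires about 0.2 µA. Losing less than one photon on average during the run requires a cavity quality factor of about $10^7$. The spectrometer need not resolve arrival times within a run, since only the summed energy enters $W$.
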